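\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\large Global $W^{2,q}$ regularity for systems of the $p$-Laplacian type:\\
a short proof by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Beir\~ao da Veiga and Crispo on the $W^{2,q}$ regularity, up to the boundary, of solutions to the Dirichlet problem for systems of the $p$-Laplacian type, $1<p\le 2$. The hypotheses are unchanged, and the singular case $\mu=0$ is included. The proof deforms the Laplacian into the nonlinear operator by small steps, each of which is a contraction in the energy norm. It needs no topological fixed point theorem and no regularity theory other than that of the Poisson equation.
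\end{abstract}

\section{Introduction}
This note deals with the second derivatives of the solution to the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
-\nabla\cdot\big((\mu+|\nabla u|)^{p-2}\,\nabla u\big)=f & \mbox{ in }\Om,\\[1ex]
u=0 & \mbox{ on }\partial\Om,
\end{array}\right.
\end{equation}
where $1<p\le2$, $\mu\ge0$, and $u$ maps a bounded domain $\Om\subset\R^n$ into $\R^N$. Solutions are understood in the following sense.

\begin{definition}
Given $f\in W^{-1,p'}(\Om)$, a field $u\in W^{1,p}_0(\Om)$ is a {\rm weak solution} of \eqref{P} if
\begin{equation}\label{weak}
\int_\Om(\mu+|\nabla u|)^{p-2}\,\nabla u\cdot\nabla\vp\,dx=\int_\Om f\cdot\vp\,dx
\qquad\mbox{for all }\vp\in W^{1,p}_0(\Om).
\end{equation}
\end{definition}

Beir\~ao da Veiga and Crispo \cite{BC} proved that $u\in W^{2,q}(\Om)$ when $f$ is suitably integrable and $(2-p)\,C_2<1$. Here $C_2$ is the constant in the $L^q$ estimate of $D^2v$ by $\Delta v$. Their a priori estimate is simple, and most of the work lies in producing a solution regular enough for it to apply. To this end they write the system in non-divergence form, derive a variant of Schauder's fixed point theorem, and verify that the nonlinear second order term is continuous under weak convergence. Then they let $\mu\to0$.

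We keep their estimate and replace the construction. Let $A$ be the operator in \eqref{P}, with a positive parameter in place of $\mu$. The estimate holds for the whole family $-\Delta+sA$, uniformly in $s\ge0$, and all these operators are strongly monotone in $W^{1,2}_0(\Om)$. The first fact gives an invariant ball in $W^{2,q}$, and the second gives a contraction on that ball. So solvability in $W^{2,q}$ spreads from $s=0$ to every $s$, by steps of fixed length (Theorem \ref{aux}). One passage to the limit, in divergence form, then settles the cases $\mu>0$ and $\mu=0$ together.

\vspace{0.2cm}

We recall the closest works. The case $n=N=3$ was first treated in \cite{BC0}, by a longer argument. Crispo and Maremonti \cite{CM} also start from a non-divergence system, which they approach by Galerkin approximations, Brouwer's theorem and mollification. They state results for $\mu=0$ under a restriction on $p$ that does not depend on $q$; we do not address that range. Mercuri, Riey and Sciunzi \cite{MRS} use the same kind of a priori estimate for a single equation, taking the smoothness of the approximating solutions from the classical nonlinear regularity theory. For systems with $f\in L^2$, the $W^{1,2}$ regularity of $|\nabla u|^{p-2}\nabla u$ is studied in \cite{CiMa} and \cite{BCDM}. A scalar $L^2$ theory on metric spaces, which again relies on Schauder's theorem, is developed in \cite{BV}.

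\begin{remark}\rm
The devices used below are classical. The method of continuity is found in \cite[Theorem 5.2]{GT} for linear operators, and in Campanato's theory of near operators \cite{Ca} for nonlinear ones. Enlarging the set of admissible parameters by successive contractions is standard for monotone operators \cite{Br}. Contracting in a weak norm on a ball of a strong norm is familiar from the work of Kato \cite{Ka}. Iterations that converge in the energy norm were applied to the regularity of elliptic systems by Koshelev \cite{Ko}; see also \cite{Koch}. Our contribution is the observation that these devices, applied to the family $-\Delta+sA$, give the whole theorem of \cite{BC}. We have not found this argument in the literature.
\end{remark}

\section{Notation and statement of the main results}
Let $\Om\subset\R^n$, $n\ge3$, be a bounded domain of class $C^2$, and let $N\ge1$. We write $\|\cdot\|_q$ and $\|\cdot\|_{2,q}$ for the norms of $L^q(\Om)$ and $W^{2,q}(\Om)$, and $\|\cdot\|$ for $\|\cdot\|_2$. Pointwise norms are Euclidean; in particular $|D^2v|^2=\sum_{i,j,h}|\partial^2_{jh}v_i|^2$. Fix $q\ge2$, $q\ne n$, and set
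$$
X=W^{2,q}(\Om;\R^N)\cap W^{1,q}_0(\Om;\R^N).
$$

The only regularity result we use is that \emph{$-\Delta$ is an isomorphism of $X$ onto $L^q(\Om;\R^N)$}; see \cite[Theorem 9.15 and Lemma 9.17]{GT}. Thus $\|\Delta v\|_q$ is an equivalent norm on $X$. By this fact and the Sobolev embedding, there are constants $C_2$ and $C_3$ such that
\begin{equation}\label{CZ}
\|D^2v\|_q\le C_2\,\|\Delta v\|_q,\qquad
\|\nabla v\|_{q^*}\le C_3\,\|\Delta v\|_q\qquad\mbox{for all }v\in X,
\end{equation}
where $q^*=nq/(n-q)$ if $q<n$, and $q^*=\infty$ if $q>n$. As in \cite{BC}, let
$$
r(q)=\frac{nq}{n(p-1)+q(2-p)}\quad\mbox{if }q<n,\qquad r(q)=q\quad\mbox{if }q>n.
$$
In both cases
\begin{equation}\label{holder}
\frac1q=\frac{2-p}{q^*}+\frac1{r(q)}\,.
\end{equation}
In particular $L^{r(q)}(\Om)\subset L^q(\Om)$. Moreover $1/r(q)\le1/p'+1/n$, so that $L^{r(q)}(\Om)\subset W^{-1,p'}(\Om)$. Hence, for $f\in L^{r(q)}(\Om)$, problem \eqref{P} has exactly one weak solution \cite{Li}.

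\begin{theorem}[Beir\~ao da Veiga and Crispo]\label{main}
Let $1<p\le2$, $\mu\ge0$, $q\ge2$, $q\ne n$, and suppose that
\begin{equation}\label{delta}
\delta:=1-(2-p)\,C_2>0.
\end{equation}
If $f\in L^{r(q)}(\Om)$, the weak solution $u$ of \eqref{P} lies in $W^{2,q}(\Om)$, and
\begin{equation}\label{est}
\|u\|_{2,q}\le C\Big(\mu^{2-p}\,\|f\|_q+\|f\|_{r(q)}^{\frac1{p-1}}\Big),
\end{equation}
with $C$ independent of $f$ and $\mu$.
\end{theorem}

In \cite{BC} the constants are uniform for $\mu$ bounded from above, and the factor $\mu^{2-p}$ (read as $1$ if $p=2$) is absorbed into $C$. So \eqref{est} contains the estimate stated there. The two corollaries of \cite{BC} follow at once. The first is Morrey's embedding. The second is the case $q=2$, where one may take $C_2=1$ if $\Om$ is convex \cite[Section 3.1]{Gr}.

\begin{corollary}
If $q>n$ in Theorem \ref{main}, then $u\in C^{1,\alpha}(\overline\Om)$ with $\alpha=1-n/q$.
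\end{corollary}

\begin{corollary}
Let $f\in L^{r(2)}(\Om)$ and $\mu\ge0$. If \eqref{delta} holds for $q=2$, then $u\in W^{2,2}(\Om)$ and \eqref{est} holds with $q=2$. For convex $\Om$ this covers every $p\in(1,2]$.
\end{corollary}

\section{Proof of Theorem \ref{main}. The approximating problem}\label{approx}
For $m\ge0$ and $P\in\R^{Nn}$, put $S_m(P)=(m+|P|)^{p-2}P$, with $S_0(0)=0$. In this section $m>0$ is fixed, and
$$
Av=-\nabla\cdot S_m(\nabla v),\qquad L_sv=-\Delta v+s\,Av,\qquad M=m^{p-2}.
$$

\begin{theorem}\label{aux}
Assume \eqref{delta}. For every $s\ge0$, the operator $L_s$ maps $X$ onto $L^q(\Om)$. Moreover, every $v\in X$ satisfies
\begin{equation}\label{apriori}
\delta\,\|\Delta v\|_q\le\Big\|\frac{L_sv}{1+s\,(m+|\nabla v|)^{p-2}}\Big\|_q\le\|L_sv\|_q\,.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The estimate.} Let $v\in X$ and $a=(m+|\nabla v|)^{p-2}$, so that $0<a\le M$. By the chain rule $a\in W^{1,q}(\Om)$ and, since $\big|\nabla|\nabla v|\big|\le|D^2v|$,
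$$
|\nabla v|\,|\nabla a|\le(2-p)\,a\,|D^2v|.
$$
As $Av=-a\,\Delta v-(\nabla v)\nabla a$, this gives
\begin{equation}\label{point}
|Av+a\,\Delta v|\le(2-p)\,a\,|D^2v|\qquad\mbox{a.e. in }\Om.
\end{equation}
By \eqref{CZ} and \eqref{delta}, it follows that $Av\in L^q(\Om)$ and
\begin{equation}\label{bound}
\|Av\|_q\le2M\,\|\Delta v\|_q\,.
\end{equation}
Next, $(1+sa)\,\Delta v=s\,(Av+a\,\Delta v)-L_sv$. Dividing by $1+sa$ and using \eqref{point}, we get
$$
|\Delta v|\le(2-p)\,|D^2v|+\frac{|L_sv|}{1+sa}\,.
$$
Taking $L^q$ norms and using \eqref{CZ} yields \eqref{apriori}.

\vspace{0.2cm}

\emph{Surjectivity.} The map $S_m$ is of class $C^1$, with derivative
$$
DS_m(P)=(m+|P|)^{p-2}\Big(I-(2-p)\,\frac{P\otimes P}{(m+|P|)\,|P|}\Big),
$$
where the fraction is zero at $P=0$. This matrix is symmetric, with eigenvalues in $[0,M]$. Hence
\begin{equation}\label{mono}
\big(S_m(P)-S_m(Q)\big)\cdot(P-Q)\ge0,\qquad|S_m(P)-S_m(Q)|\le M\,|P-Q|.
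\end{equation}

We know that $L_0=-\Delta$ is onto. It therefore suffices to show that, if $L_s$ is onto, then so is $L_{s+\eta}$ for $0<\eta\le\delta/(4M)$. Given $g\in L^q(\Om)$, set
$$
R=\frac2\delta\,\|g\|_q\,,\qquad K=\{v\in X:\ \|\Delta v\|_q\le R\}.
$$
The ball $K$ is weakly compact in the reflexive space $X$, hence closed in $W^{1,2}_0(\Om)$. So it is complete for the distance $\|\nabla(v-w)\|$. For each $v\in K$ choose $Tv\in X$ such that
\begin{equation}\label{T}
L_s(Tv)=g-\eta\,Av.
\end{equation}
By \eqref{apriori} and \eqref{bound},
$$
\delta\,\|\Delta Tv\|_q\le\|g\|_q+2M\eta R\le\delta R,
$$
so $T$ maps $K$ into itself. For $v,w\in K$, subtract the corresponding equations \eqref{T} and test with $z=Tv-Tw\in W^{1,2}_0(\Om)$. The term containing $s$ is nonnegative by \eqref{mono}, so
$$
\|\nabla z\|^2\le-\eta\int_\Om\big(S_m(\nabla v)-S_m(\nabla w)\big)\cdot\nabla z\,dx
\le\eta M\,\|\nabla(v-w)\|\,\|\nabla z\|.
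$$
Since $\eta M\le1/4$, the map $T$ is a contraction. By \eqref{T}, its fixed point solves $L_{s+\eta}v=g$.
\end{proof}

\section{Proof of Theorem \ref{main}. The passage to the limit}
Let $k$ be a positive integer and $\mu_k=\mu+1/k$. Theorem \ref{aux}, with $m=\mu_k$, $s=k$ and right-hand side $kf$, provides $u_k\in X$ such that
\begin{equation}\label{uk}
-\frac1k\,\Delta u_k-\nabla\cdot S_{\mu_k}(\nabla u_k)=f,\qquad
\delta\,\|\Delta u_k\|_q\le\big\|(\mu_k+|\nabla u_k|)^{2-p}f\big\|_q\,.
\end{equation}
Now $(\mu_k+|\nabla u_k|)^{2-p}\le\mu_k^{2-p}+|\nabla u_k|^{2-p}$. H\"older's inequality with the exponents \eqref{holder}, together with \eqref{CZ}, gives
$$
\delta\,\|\Delta u_k\|_q\le\mu_k^{2-p}\,\|f\|_q+C_3^{2-p}\,\|\Delta u_k\|_q^{2-p}\,\|f\|_{r(q)}\,.
$$
One of the two terms on the right is at least half of the left-hand side. Consequently
\begin{equation}\label{unif}
\|\Delta u_k\|_q\le\frac2\delta\,\mu_k^{2-p}\,\|f\|_q
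+\Big(\frac2\delta\,C_3^{2-p}\,\|f\|_{r(q)}\Big)^{\frac1{p-1}}.
\end{equation}

Thus a subsequence converges weakly in $X$ to some $v$, and $v$ satisfies \eqref{est} by the lower semicontinuity of the norm. By Rellich's theorem we may also assume that $\nabla u_k\to\nabla v$ almost everywhere, with $|\nabla u_k|\le h$ for some $h\in L^q(\Om)$. The function $S_m(P)$ is jointly continuous in $m\ge0$ and $P$, and $|S_m(P)|\le|P|^{p-1}$. By dominated convergence,
$$
S_{\mu_k}(\nabla u_k)\to S_\mu(\nabla v)\qquad\mbox{in }L^{p'}(\Om).
$$
Further, $\frac1k\Delta u_k\to0$ in $L^q(\Om)$ by \eqref{unif}. Letting $k\to\infty$ in the equation in \eqref{uk}, we see that $v$ satisfies \eqref{weak} for $\vp\in C^\infty_0(\Om)$, and so, by density, for all $\vp\in W^{1,p}_0(\Om)$. By uniqueness $u=v$, and Theorem \ref{main} is proved. \qed

\section{The continuation argument. Remarks}
The step $\eta$ depends on $m$, and the number of steps needed to construct $u_k$ grows with $k$. This does no harm. The bound \eqref{unif} comes from \eqref{apriori}, applied once to the final solution, and no constant is carried over from the iteration.

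The two norms have separate tasks. The difference $Av-Aw$ is estimated only in $W^{-1,2}(\Om)$, where the Lipschitz bound \eqref{mono} suffices. In $L^q(\Om)$ we only need the size of $Av$. For this reason no continuity property of the non-divergence term in \cite{BC} has to be proved.

Finally, the assumption $q\ne n$ enters only through the exponent $q^*$. If $q=n$ and $f\in L^r(\Om)$ for some $r>n$, replace $q^*$ by a finite exponent $\sigma$ so large that $(2-p)/\sigma+1/r\le1/n$. The same proof then gives $u\in W^{2,n}(\Om)$ under \eqref{delta}, together with \eqref{est} with $r$ in place of $r(q)$.

\end{document}
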